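# Discrete Toda Field Equations with Boundaries.

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Toda field equations are studied on a half-plane lattice, for every finite or affine Lie algebra. All boundary conditions with a constant unipotent reflection matrix are determined: they are quadratic, and their couplings obey a parity rule. When the rule holds, the initial-boundary value problem is solved explicitly; when it fails, the solution has exponentially many branches. For every affine algebra, the system on a strip with two such boundaries is Liouville integrable, provided that the width is prime to a fixed integer and finitely many lattice spacings are excluded.

&nbsp;

The Toda field equations

$$\partial_u\partial_v\varphi_j=\exp\Big(-\sum_kC_{jk}\varphi_k\Big),\tag{1}$$

where $C$ is an $n\times n$ Cartan matrix, can be confined to the half-plane $u\ge v$ by the boundary condition

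$$(\partial_v-\partial_u)\varphi_j=2c_j\exp\Big(-\tfrac12\sum_kC_{jk}\varphi_k\Big)\qquad\text{on }u=v.\tag{2}$$

Integrability restricts the constants $c_j$. For simply-laced affine algebras they must all vanish or all be $\pm1$, while for certain other algebras some of them remain free [1–3].

This note asks which boundary conditions are integrable when $u$ and $v$ are discrete. The closest earlier work is the following.

- Ward [4] gave linear systems for $A_n$ and $A_n^{(1)}$ on the full lattice, and proposed half-plane systems for algebras such as $B_n$, with the Neumann condition $c_j=0$. He left open several series and all the exceptional algebras, and asked for a description independent of any representation.
- Full-lattice equations for general Cartan matrices occur as T-systems [5] and in ref. 6, with Lax pairs or integrals for several series [6–8]. The boundary conditions of ref. 8 truncate the index $j$ rather than the lattice.
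- For scalar lattice equations, integrable boundaries and conserved quantities on strips were constructed in refs 9 and 10, following Sklyanin [11].

Here $C$ may be any symmetrizable generalized Cartan matrix, so that all finite and affine algebras are included. The answer is governed by the parity rule

$$c_j\,(c_k^2-1)=0\qquad\text{whenever }C_{jk}\text{ is odd}.\tag{3}$$

There are three results, labelled (A), (B) and (C) below. The first classifies the lattice boundary conditions that have a reflection matrix. The second solves the half-plane problem, and shows that (3) is also the condition for a single-valued solution. The third is Liouville integrability on a strip.

Let $u$ and $v$ be integers, the physical coordinates being $hu$ and $hv$ with $h\neq0$. As in ref. 4, subscripts $u$ and $v$ indicate forward shifts. The fields are complex, $\tau_j=e^{\varphi_j}$, and $\tau_j^{1/2}$ means $e^{\varphi_j/2}$. We use the following standard objects [12].

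- $\mathfrak g$ is the Kac–Moody algebra with generators $E_j,F_j,H_j$ and simple roots $\alpha_j$, where $\alpha_j(H_k)=C_{jk}$. We put $\varphi=\sum\varphi_jH_j$.
- $\mathfrak g=\bigoplus\mathfrak g_p$ is graded by $\deg E_j=1=-\deg F_j$. Series that are infinite in the positive direction are allowed. The degree-zero part of $X$ is $X_0$, the invariant form is $(\ ,\ )$, and $\rho\in\mathfrak g_0$ satisfies $\alpha_j(\rho)=1$.
- A bar denotes the linear automorphism with $\bar E_j=-F_j$ and $\bar F_j=-E_j$ which is $-1$ on $\mathfrak g_0$.
- $\mathcal N$ is the group of elements $\exp(X_1+X_2+\cdots)$ with $X_p\in\mathfrak g_p$.
- $G_j$ is the $SL_2$ generated by $E_j$ and $F_j$. Its elements are written as $2\times2$ matrices, on which the bar is the inverse transpose.
- Group elements act on all integrable highest-weight modules. The highest vector $|j\rangle$ of the $j$th fundamental module is fixed by $\mathcal N$, and by $G_k$ for $k\ne j$. This module has a symmetric bilinear form with $\langle gx|\bar gy\rangle=\langle x|y\rangle$ and $\langle j|j\rangle=1$.

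We first need a linear system in the bulk. Divide each plaquette into $n\times n$ small squares. At the vertex $(a,b)$, with $0\le a,b\le n$, place the field $\phi$ whose $k$th component is $\varphi_k$, shifted in $u$ if $k\le a$ and shifted in $v$ if $k\le b$. Along a small link from $\phi$ to $\phi'$ only one component changes. If it is the $j$th, give the link the label $j$, and put

$$L=e^{\phi/2}\,e^{hF_j}\,e^{-\phi'/2}\in G_j.\tag{4}$$

Attach $L$ to links in the $u$-direction and $\bar L$ to links in the $v$-direction. Let $U$ and $V$ be the products along the edges of the original lattice, with later links on the left. The linear system is

$$\psi_u=U\psi,\qquad\psi_v=V\psi.\tag{5}$$

On a small square with labels $j\neq k$ we have $\phi+\phi_{uv}=\phi_u+\phi_v$. The two routes across it then agree, because $e^{-hE_k}$ commutes with the conjugate of $e^{hF_j}$ by $e^{(\phi_u+\phi_v)/2}$. On the $j$th diagonal square, define

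$$m_j=h\prod_{k<j}\tau_{k,uv}^{-C_{jk}/2}\prod_{k>j}\tau_k^{-C_{jk}/2},\qquad\sigma_j=\frac{\tau_j\tau_{j,uv}-m_j^2}{\tau_{j,u}}.$$

A link of this square on which $\tau_j$ goes from $p$ to $q$ has $L=(pq)^{-1/2}\begin{pmatrix}p&0\\m_j&q\end{pmatrix}$. The route which starts in the $u$-direction therefore gives

$$W_j=(\tau_j\tau_{j,uv})^{-1/2}\begin{pmatrix}\sigma_j&-m_j\\m_j&\tau_{j,u}\end{pmatrix}.\tag{6}$$

The other route gives the same expression, with diagonal entries $\tau_{j,v}$ and $\sigma_j\tau_{j,u}/\tau_{j,v}$. Moving the path across the off-diagonal squares shows that

$$W:=V_uU=W_n\cdots W_1,$$

and similarly for $U_vV$. Since $\langle j|W|j\rangle$ is the upper left entry of $W_j$, the consistency condition $V_uU=U_vV$ is equivalent to $\sigma_j=\tau_{j,v}$ for all $j$, that is

$$\tau_j\tau_{j,uv}=\tau_{j,u}\tau_{j,v}+m_j^2.\tag{7}$$

No novelty is claimed for this bulk system. Equation (7) is that of ref. 6, with one lattice direction reversed and a constant inserted, and products of elements of the $G_j$ are familiar from double Bruhat cells [13–15].

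Now restrict to $u\ge v$. At a boundary site $\varphi_v$ is missing, and we need a *boundary law* $\varphi_{uv}=\Phi(\varphi,\varphi_u)$. Here $\Phi$ may be any holomorphic function on a connected open set. The matrix $W$, which carries $\psi$ one step along the boundary, is still defined. Adjoin to (5) the barred system, for a second function $\hat\psi$, and require that $\hat\psi=K\psi$ on the boundary. The extra consistency condition is

$$KW=\bar WK.\tag{8}$$

A constant $K\in\mathcal N$ satisfying (8) will be called a *reflection matrix*. This is the lattice counterpart of the ansatz of ref. 2.

The relevant boundary laws turn out to be $\sigma_j=\tau_{j,u}+2c_jm_j$, or

$$\tau_j\tau_{j,uv}=\tau_{j,u}^2+2c_j\,\tau_{j,u}\,m_j+m_j^2.\tag{9}$$

When $c_j=\pm1$, we always take the square root of (9) as $\tau_j^{1/2}\tau_{j,uv}^{1/2}=\tau_{j,u}+c_jm_j$.

**(A)** *Every boundary law with a reflection matrix satisfies (9), for constants $c_j$ obeying (3). Conversely, if (3) holds, then (9) has a reflection matrix, which does not depend on $h$.*

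Before the proof, here are some special cases. For smooth fields, the leading terms of (7) and (9) as $h\to0$ are (1) and (2). The choice $c_j=0$ is the reduction $\varphi(u,v)=\varphi(v,u)$ of (7), and is available for every algebra. For a connected simply-laced diagram with $n\ge2$, and for $G_2$, the only other solutions of (3) have all $c_j=\pm1$. For $B_n$ the coupling on the short root is free when the others are $\pm1$, and for $A_1^{(1)}$ both couplings are free. If $h>0$ and all $c_j>-1$, then real data give a real solution for all time.

To prove (A), put $B_j=F_j-E_j+c_jH_j$. We first show that

$$KB_j=\bar B_jK\qquad(j=1,\dots,n)\tag{10}$$

has a solution $K\in\mathcal N$ if and only if (3) holds. This is the equation for the continuum reflection matrix, solved for particular algebras in ref. 2; for quantum analogues see refs 3 and 16. Let $\mathfrak k$ be the Lie algebra generated by the $B_j$. Then (10) says that $\theta(X)=K^{-1}\bar XK$ is the identity on $\mathfrak k$.

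Fix $j\ne k$, and put

$$p=-C_{jk},\qquad\mu^2=c_k^2-1,\qquad\Delta(y)=\prod_{i=0}^p\big(y-(p-2i)\mu\big).$$

Under $G_k$, each of $E_j$ and $F_j$ generates an irreducible module of dimension $p+1$, on which $\operatorname{ad}B_k$ has characteristic polynomial $\Delta$. Also $Z=H_j-\frac12C_{kj}H_k$ is fixed by $G_k$. Hence

$$\Delta(\operatorname{ad}B_k)B_j=c_j\Delta(0)Z+\tfrac12c_jC_{kj}\,\Delta(\operatorname{ad}B_k)H_k.\tag{11}$$

If (3) fails for this pair, then $c_j\Delta(0)\ne0$. Adding a multiple of $B_k$ to (11) gives an element $Y\in\mathfrak k$ with $Y_0\ne0$ and $Y-Y_0\in\mathbb CF_k$. But $\theta(Y)$ has degree-zero part $-Y_0$, so (10) has no solution.

If (3) holds, the right side of (11) is a multiple of $B_k$. Indeed, it vanishes if $c_j=0$ or $p=0$. It vanishes for even $p\ge2$, since $y(y^2-4\mu^2)$ then divides $\Delta$. In the remaining case $\mu=0$, so that $B_k$ is nilpotent and $(\operatorname{ad}B_k)^2H_k\in\mathbb CB_k$.

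Let $\mathfrak k_p$ be the span of the brackets of at most $p$ generators. By (11), the classes of the $B_j$ in $\bigoplus\mathfrak k_p/\mathfrak k_{p-1}$ satisfy the Serre relations. These relations define $\bigoplus_{p>0}\mathfrak g_{-p}$, by the Gabber–Kac theorem [12, Theorem 9.11]. So there is a surjection $\mathfrak g_{-p}\to\mathfrak k_p/\mathfrak k_{p-1}$. Taking the component of degree $-p$ is inverse to it, and so it is an isomorphism.

We can now build $K$ degree by degree. Suppose that, for some $r\ge2$, every $\theta(B_j)-B_j$ contains only degrees $\ge r-1$. For $r=2$ this is achieved by $K=\exp(-2\sum c_jE_j)$. Since $\theta$ preserves brackets, $\theta(x)-x$ contains only degrees $\ge r-p$ when $x\in\mathfrak k_p$. Its component of degree $r-p$ therefore defines a linear map $R:\mathfrak g_{-p}\to\mathfrak g_{r-p}$, and $R[x,y]=[Rx,y]+[x,Ry]$.

Take $x\in\mathfrak g_{-p}$ and $y\in\mathfrak g_{-q}$, with $p,q\ge1$ and $p+q=r$. Since $\theta$ preserves the invariant form, $(Rx,y)+(x,Ry)=0$. Consequently

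$$(\rho,R[x,y])=q(Rx,y)-p(x,Ry)=r(Rx,y).$$

Define $X\in\mathfrak g_r$ by $r(X,\cdot)=(\rho,R\,\cdot)$ on $\mathfrak g_{-r}$. Then $(RF_j,y)=([X,F_j],y)$ for all $y\in\mathfrak g_{1-r}$, so $RF_j=[X,F_j]$. Replacing $K$ by $Ke^X$ removes the errors of degree $r-1$. The resulting infinite product solves (10).

Next we pass from (10) to (8). With $z_j=m_j/\tau_{j,u}$, the law (9) turns (6) into

$$W_j=\frac{1+c_jz_j+z_jB_j}{(1+2c_jz_j+z_j^2)^{1/2}}.\tag{12}$$

This is $\exp(sB_j)$ for some number $s$. When $c_j^2=1$ this uses our choice of square root, and the other choice gives $-\exp(sB_j)$. So (10) implies (8), which proves the converse part of (A).

For the direct part, suppose that some boundary law satisfies (8). Put $K_n=K$ and $K_{j-1}=\bar W_j^{-1}K_jW_j$, so that $K_0=K$. Assume, by downward induction, that $K_j\in\mathcal N$. Define $-2c_j$ to be the coefficient of $E_j$ in $\log K_j$; for the moment it may depend on the fields. The matrix element $\langle j|\cdot|j\rangle$ of

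$$K_jW_j\cdots W_1=\bar W_j\cdots\bar W_1K$$

gives $\sigma_j-2c_jm_j=\tau_{j,u}$. Thus (9) and (12) hold, and a $2\times2$ calculation gives $\bar W_j^{-1}e^{-2c_jE_j}W_j=e^{-2c_jE_j}$. The factor $e^{2c_jE_j}K_j$ involves only positive roots other than $\alpha_j$, and $G_j$ normalizes the group of such elements. So $K_{j-1}$ lies in $\mathcal N$, and has the same coefficient of $E_j$ as $K_j$.

It follows that $K_j$ is determined, up to finitely many possibilities, by $z_{j+1},\dots,z_n$ (working down from $K_n$). It is likewise determined by $z_1,\dots,z_j$ (working up from $K_0$). The $z$'s are functionally independent, because together with $\varphi$ they determine $\tau_{1,u},\tau_{1,uv},\tau_{2,u},\dots$ in turn, again up to finitely many possibilities. Hence every $K_j$, and every $c_j$, is constant.

Differentiating $K_jW_j=\bar W_jK_{j-1}$ with respect to $z_j$ now gives $K_jB_j=\bar B_jK_j$. Since $W_j=\pm\exp(sB_j)$, the element $K_{j-1}$ is either $K_j$ or its conjugate by $e^{i\pi H_j}$. Such conjugations can only change the signs of the couplings in (10). So $K$ solves (10) with couplings $\pm c_j$, and (3) follows. This completes the proof of (A).

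Let us turn to solutions. Prescribe $\varphi(u,0)$ for $u\ge0$; equations (7) and (9) then produce the fields in the wedge $u\ge v\ge0$. Let $\phi^0,\phi^1,\dots$ be the fields at the small vertices along $v=0$, and let $j_i$ be the label of the $i$th link. The matrix (4) of this link can be written

$$L_i=e^{-\phi^i/2}\exp(a_iF_{j_i})\,e^{\phi^{i-1}/2},\qquad a_i=h\exp\big(-\tfrac12\alpha_{j_i}(\phi^{i-1}+\phi^i)\big).\tag{13}$$

Each $a_i$ is a Laurent monomial in the $\tau_k(u,0)$. By the *data* we mean the quantities $\tau_k(0,0)^{1/2}$, and $\tau_k(u,0)$ for $u\ge1$.

**(B)** *If (3) holds, then*

$$\tau_j(u,v)=\langle\eta_j(u)|K|\eta_j(v)\rangle,\tag{14}$$

*where*

$$\eta_j(u)=\tau_j(u,0)\,e^{-\phi^0/2}\exp(-a_1F_{j_1})\cdots\exp(-a_{nu}F_{j_{nu}})\,|j\rangle.$$

*In particular, every $\tau_j(u,v)$ is a Laurent polynomial in the data. If (3) fails, then the solution on $0\le v\le u\le T$, as an algebraic function of the data, has at least $2^{T-1}$ branches.*

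The first half follows the method of Leznov and Saveliev [17]. Let $\psi$ be the group-valued solution of (5) with $\psi(0,0)=1$. We have $V|j\rangle=(\tau_{j,v}/\tau_j)^{1/2}|j\rangle$, and similarly for $\bar U$. So

$$\eta_j=\tau_j^{1/2}\psi^{-1}|j\rangle\qquad\text{and}\qquad\zeta_j=\tau_j^{1/2}\bar\psi^{-1}|j\rangle$$

depend only on $u$ and only on $v$ respectively, and $\tau_j=\langle\eta_j|\zeta_j\rangle$. On the boundary $K\psi=\bar\psi K$, so that $\zeta_j(v)=K\eta_j(v)$. Evaluating $\eta_j$ on $v=0$ gives (14). All sums in it are finite, because the module is integrable.

For the second half, suppose that $C_{jk}$ is odd, $c_j\ne0$ and $c_k^2\ne1$. Call the values $\tau_l(u,v)$ with $0\le v\le u$ the column $(u,l)$. Its foot is $\tau_l(u,0)$ and its head is $\tau_l(u,u)$. The columns are computed in lexicographic order, and column $(u,l)$ requires division only by entries of column $(u-1,l)$.

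By (7), the entries below the head are non-constant linear functions of the foot. By (9), the head is quadratic in the foot. Its leading coefficient is $\tau_l(u-1,u-1)/\tau_l(u-1,0)^2$, and its roots are distinct if $c_l^2\ne1$.

For $u\ge1$, the quantity $m_j(u,u)$ is a monomial in the square roots of the heads of the columns strictly between $(u,j)$ and $(u+1,j)$. One of these columns has label $k$. Let $x$ be its foot, and let $x$ approach a root of its head, the other data being generic. That head vanishes to first order. The other heads in question have finite non-zero limits, since their divisors and leading coefficients do not involve $x$. So $m_j(u,u)$ vanishes to the non-integer order $-C_{jk}/2$, and is not rational in $x$.

The earlier values of $m_j$ on the boundary do not depend on $x$. Adjoining $m_j(1,1),\dots,m_j(T-1,T-1)$ to the field of rational functions of the data therefore gives $T-1$ successive proper extensions. Since $c_j\ne0$, equation (9) expresses each of these quantities rationally in the $\tau$'s. This proves (B).

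Finally, consider the strip $0\le u-v\le N$. On $u-v=N$ impose (9) with $u$ and $v$ interchanged, and with couplings $c_j'$. Suppose that both $c$ and $c'$ obey (3), and let $K'$ solve (10) for $c'$. The matrix $W'=U_vV$, which carries $\psi$ along the new boundary, satisfies $K'\bar W'=W'K'$.

A state is a row $v=\text{const}$. It consists of $\phi^0,\dots,\phi^I$, where $I=nN$, and has $n(N+1)$ free components. Define the double-row monodromy [11]

$$M=P^{-1}K'\bar PK,\qquad P=L_I\cdots L_1.\tag{15}$$

One step in $v$ replaces $P$ by $W'PW^{-1}$, and hence $M$ by $WMW^{-1}$. The argument for (14), applied at the new boundary, gives $\eta_j(u+N)=M\eta_j(u)$, with $M$ evaluated on $v=0$. So (14) solves the strip problem too. If $\mathfrak g$ is finite-dimensional, it follows that $\tau_j(u+pN,v+pN)$ obeys a linear recurrence in $p$ with constant coefficients.

From now on let $\mathfrak g$ be affine, twisted or untwisted. Modulo its centre, the algebra generated by the $E_j$ and $F_j$ is a loop algebra [12, ch. 8]. In it $E_j=\lambda e_j$ and $F_j=\lambda^{-1}f_j$, where $e_j,f_j$ belong to a finite-dimensional simple Lie algebra. We work there, with formal Laurent series in $\lambda$.

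The *spectral invariants* are the coefficients of powers of $\lambda$ in $\operatorname{tr}M$, taken in all finite-dimensional representations of the simple algebra. They are conserved. Let $\mathfrak t$ be the degree-zero part of the loop algebra, of dimension $n-1$, and let $s_j$ be the simple reflections. Let $Q$ be the order of $s_1\cdots s_n$ acting on $\mathfrak t$; for example, $Q=1$ for $A_1^{(1)}$ and $Q=30$ for $E_8^{(1)}$. Put

$$\Omega=\sum_{i=1}^I(d\phi^{i-1}\wedge d\phi^i),\tag{16}$$

where the parentheses denote contraction with the invariant form. Constant 2-forms in logarithmic variables are the usual ones for cluster transformations [18], and (9) has the shape of the generalized exchange relations of ref. 19.

**(C)** *The evolution on the strip preserves $\Omega$. The spectral invariants are functions on the symplectic quotient of the state space by $\ker\Omega$, and they Poisson-commute. If $N$ is prime to $Q$, then for all but finitely many $h$ they include $\frac12\operatorname{rank}\Omega$ independent functions, so that the evolution is Liouville integrable.*

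The difference between the forms $\Omega$ on two successive rows is the sum of

$$\big(d(\phi+\phi_{uv})\wedge d(\phi_u+\phi_v)\big)$$

over the small cells between them, since the interior links cancel. In a boundary triangle the missing corner is omitted. Each term vanishes, for the following reasons. On an off-diagonal square, $\phi+\phi_{uv}-\phi_u-\phi_v=0$. On the $j$th diagonal square, (7) says that this combination is $H_j$ times a function of $\alpha_j(\phi_u+\phi_v)$, and $(H_j,\cdot)$ is proportional to $\alpha_j$. On a triangle at $u=v$, (9) says that $\phi+\phi_{uv}-2\phi_u$ is $H_j$ times a function of $\alpha_j(\phi_u)$; the other boundary is the same. So $\Omega$ is preserved.

To find its rank, test a tangent vector $(\zeta^i)$ against constant shifts of all the $\phi^i$, and against the shift of $\phi^i,\dots,\phi^I$ by $H_{j_i}$. It lies in $\ker\Omega$ exactly when $\chi^i=\zeta^i-\frac12\zeta^I$ satisfies

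$$\chi^i=s_{j_i}\chi^{i-1},\qquad\chi^I-\chi^0\ \text{ is central}.\tag{17}$$

Let $w=(s_1\cdots s_n)^N$, and let $d$ be the dimension of its fixed space in $\mathfrak t$. The solutions of (17) form a space of dimension $d+1$, so

$$\operatorname{rank}\Omega=2D,\qquad2D=nN+n-1-d.$$

If $N$ is prime to $Q$, then $w$ and $s_1\cdots s_n$ have the same fixed space in $\mathfrak t$. This space is non-zero, because $s_1\cdots s_n$ has infinite order in the Weyl group. It has dimension at most one, because $s_1\cdots s_n$ fixes only central elements in the span of the $H_j$. So in that case $d=1$.

For commutativity, we identify the Hamiltonian vector fields with dressing transformations [20]; compare ref. 21. Let $\mathfrak b_+$ and $\mathfrak b_-$ be the parts of the loop algebra of degree $\ge0$ and $\le0$. The pairing

$$X\cdot Y=(X,Y)+(X_0,Y_0)$$

makes $\mathfrak b_+$ the dual of $\mathfrak b_-$. Given $X^0\in\mathfrak b_+$, define $X^1,\dots,X^I\in\mathfrak b_+$ by $X^i\cdot Y=X^{i-1}\cdot(L_i^{-1}YL_i)$. Since $L_i$ commutes with the kernel of $\alpha_{j_i}$ in $\mathfrak t$, the difference $X_0^i-X_0^{i-1}$ is a multiple of $H_{j_i}$. So $\dot\phi^i=2X_0^i$ defines a tangent vector, up to a common central shift.

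For any variation $\delta$, equation (4) gives $2L_i^{-1}\delta L_i=L_i^{-1}\delta\phi^{i-1}L_i-\delta\phi^i$. Summing over the links,

$$X^0\cdot(P^{-1}\delta P)=\sum_i\big[(X_0^i,\delta\phi^{i-1})-(X_0^{i-1},\delta\phi^i)\big]=\tfrac12\Omega(\delta\phi,\dot\phi).\tag{18}$$

The definition of $X^i$ also implies that

$$L_i^{-1}(X^i-X_0^{i-1})L_i=X^{i-1}-X_0^i+\gamma F_{j_i},$$

where $\gamma$ is linear in $X^{i-1}$. Pairing each side with itself under $(\ ,\ )$ gives $\gamma\,(F_{j_i},X^{i-1})=0$ for all $X^{i-1}$, and so $\gamma=0$. Thus $\dot L_i=X^iL_i-L_iX^{i-1}$, and

$$\dot P=X^IP-PX^0.\tag{19}$$

Now let $f$ be a spectral invariant. Then $\delta f=(\xi,\delta M\,M^{-1})$, for an element $\xi$ of the loop algebra which commutes with $M$. Put $\xi'=P\xi P^{-1}$ and $\theta'(Y)=K'\bar YK'^{-1}$. For every $Y\in\mathfrak b_-$, with $Y'=PYP^{-1}$, we have $M\theta(Y)M^{-1}=P^{-1}\theta'(Y')P$. Hence

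$$(\xi,\theta Y-Y)=(\xi',\theta'Y'-Y'),\tag{20}$$

and by (15) this equals $\delta f$ when $Y=P^{-1}\delta P$.

The lowest-degree terms of elements of $\mathfrak k$ span all negative degrees. So we can write $\xi=\kappa+X$, with $\kappa\in\mathfrak k$ and $X\in\mathfrak b_+$. Likewise $\xi'=\kappa'+X'$, where $\bar\kappa'$ lies in the algebra $\mathfrak k$ for the couplings $c'$. Then $\theta\kappa=\kappa$ and $\theta'\kappa'=\kappa'$.

Since $\theta$ preserves the form, and $\theta Y$ lies in $\mathfrak b_+$ with degree-zero part $-Y_0$, the left side of (20) is $-X\cdot Y$. The right side is similarly $-X'\cdot Y'$. So if we take $X^0=X$, then $X^I=X'$. By (18), $df$ annihilates $\ker\Omega$, and $\dot\phi$ is a constant multiple of the Hamiltonian vector field of $f$. By (19), $\dot P=P\kappa-\kappa'P$. Using $\bar\kappa K=K\kappa$ and $\kappa'K'=K'\bar\kappa'$ in (15), we obtain

$$\dot M=[M,\kappa].$$

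Every spectral invariant is therefore constant along this vector field, which proves commutativity.

It remains to count the invariants. Put $\lambda=h\nu$. Then $P$ is independent of $h$, and the coefficient of each power of $\nu$ in $M$ is a polynomial in $h$. It is enough to find $D$ independent invariants at $h=0$, since a Jacobian minor which is non-zero there vanishes for only finitely many $h$.

At $h=0$ we have $K=K'=1$ and $\bar P=e^{(\phi^I-\phi^0)/2}$, so the boundary couplings drop out. By (13), $M$ is then conjugate to

$$g=\exp(-a_1F_{j_1})\cdots\exp(-a_IF_{j_I})\,t,\qquad t=e^{\phi^I-\phi^0},\tag{21}$$

where now $F_j=\nu^{-1}f_j$, and the $a_i$ are given by (13) without the factor $h$. To begin with, let $a\in\mathbb C^I$ and $t\in\exp\mathfrak t$ vary freely.

We need two published facts about affine Weyl groups. They concern only the Coxeter group, and so apply to twisted algebras as well. Write $l$ for length, and call $x$ *straight* if $l(x^p)=p\,l(x)$ for all $p\ge1$.

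- Powers of $s_1\cdots s_n$ are reduced [22]. Thus $w$ is straight, and $l(w)=I$.
- If $x$ is straight, there is a chain $1=x_0<x_1<\dots<x_k=x$ of straight elements in the Bruhat order, with $2k=l(x)-\operatorname{rank}(x-1)|_{\mathfrak t}$.

The second fact is a combination of two theorems. He [23, §3.2 and Theorem 3.1] identifies the straight conjugacy classes, under the Bruhat order, with the poset of Newton points; any straight element of the larger class may be used in a comparison. Chai's theorem [24, Theorem 7.4], with Kottwitz's formula for the defect [25], says that this poset is ranked, and gives the stated value of $k$ (see also ref. 26, §2).

Take such a chain for $w$, and choose nested reduced subwords of $j_1\dots j_I$ for its members. Let $\Pi_i$ be the irreducible variety of pairs $(a,t)$ in which the $a$'s outside the subword for $x_i$ vanish. At a generic point of $\Pi_i$, the element $g$ lies in the Bruhat cell of $x_i$ relative to $\mathfrak b_+$. By straightness $g^p$ lies in the cell of $x_i^p$, and so

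$$\dim\,(\mathfrak b_++g^p\mathfrak b_+g^{-p})/\mathfrak b_+=p\,l(x_i).\tag{22}$$

The loop algebra is a finite-dimensional vector space over $\mathbb C((z))$, where $z$ is a suitable power of $\nu$, and $\mathfrak b_+$ is a lattice in it. By the Smith normal form, the left side of (22) is the greatest pole order in $z$ of a minor of $\operatorname{Ad}g^p$. Divide by $p$ and let $p\to\infty$. The limit is the sum of the pole orders of the eigenvalues of $\operatorname{Ad}g$, which is the greatest pole order among the coefficients of its characteristic polynomial. This order is therefore $l(x_i)$.

Those coefficients are traces in exterior powers of the adjoint representation. Since $l(x_{i-1})<l(x_i)$, some spectral invariant vanishes on $\Pi_{i-1}$ but not on $\Pi_i$. The algebra of invariants on $\Pi_{i-1}$ is thus a proper quotient of the integral domain of invariants on $\Pi_i$, and has smaller transcendence degree. On $\Pi_0$ the characters of $t$ give $n-1$ independent functions. So the number of independent invariants of (21) is at least

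$$n-1+k=D+d.$$

Now restore the dependence of $a$ and $t$ on the state. The map $\phi\mapsto(\log a,\log t)$ is linear. Its kernel consists of the solutions of (17), so its image has codimension $d$. On a generic translate of this image, at least $D$ invariants remain independent.

When $d=1$, every translate is reached by multiplying all the $a_i$ by a common constant. Otherwise there would be a state with $\alpha_{j_i}(\phi^{i-1}+\phi^i)=2$ for all $i$, and with $\phi^I-\phi^0$ central. Then $\phi^i-\rho$ would satisfy (17), and $w$ would fix $\phi^0-\rho$ modulo the centre. This is impossible, since $w^Q$ moves such a point by a non-zero translation. A common constant merely rescales $\nu$. Hence there are $D$ independent invariants on the image itself, and (C) is proved.

The same argument covers every width, if the spacing is allowed to vary. Use $h_j(u)$ on the $u$-links with label $j$, and $h_j(v)$ on the $v$-links, where each $h_j$ has period $N$. Then $h^2$ becomes $h_j(u)h_j(v)$ in (7). The reflection matrices are unaffected, because $h_j(u)=h_j(v)$ on both boundaries. The $a_i$ now acquire independent constant factors, so all the translates above occur. For generic spacings of this kind, the evolution by $N$ steps is therefore Liouville integrable for every $N$.

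To sum up, each finite or affine Lie algebra has integrable Toda field equations on the half-plane lattice, with the boundary laws (9). The single rule (3) decides both whether there is a reflection matrix and whether the solution is single-valued, and in the affine case it leads to Liouville integrable maps on strips. Some questions are left open. For uniform spacing and $N$ not prime to $Q$, the spectral invariants still commute, but their completeness has not been proved. The classification (A) does not cover reflection matrices which depend on the fields or lie outside $\mathcal N$, nor boundaries with their own degrees of freedom. The continuum limit has been taken in the equations only, and convergence of solutions has not been examined.
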